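\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D_T}
\newcommand{\cE}{\mathcal E}
\newcommand{\mX}{\mathfrak X}
\newcommand{\mY}{\mathfrak Y}
\newcommand{\mZ}{\mathfrak Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The minimax rate of change-point detection\\ in low-rank VAR processes}
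\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider testing for a change in the transition matrix of a $p$-dimensional
Gaussian vector autoregressive (VAR) process of length $T$, when the transition
matrices have rank at most $R$. Enikeeva, Klopp and Rousselot placed the smallest
detectable squared energy of the change between $p/T\wedge T^{-1/2}$ and $Rp/T$.
We determine it up to constants, for every rank and every set of candidate
locations, whenever $T$ exceeds a constant multiple of $p$. For an unknown location
it is $\{p(R\wedge\sqrt L)+L\}/T$ with $L=\log\log(T/p)$. For a known location at
distance $n$ from the boundary it is $(p\wedge\sqrt{pn}\wedge Rn)/T$. The tests do
not use the rank. For changes away from the boundary we also treat $p\gg T$: the
rate is $p/T\wedge R$ as soon as $T\gtrsim\log p$, and this condition cannot be
removed.
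\end{abstract}

\section{Introduction}
A vector autoregression describes a multivariate time series through one transition
matrix. In high dimension this matrix is often assumed to have low rank, so that a
few linear combinations of the coordinates drive the dynamics. Before such a model
is fitted to a long record, one has to decide whether the matrix stays the same
throughout.

Estimating a $p\times p$ transition matrix of rank $R$ from $T$ observations costs
$Rp/T$ in squared Frobenius norm, and a test that compares two estimators inherits
this cost. Detection may be much cheaper than estimation. The goal of this paper is
to find its exact cost.

\subsection{Low-rank VAR model}
We observe $X_0,\dots,X_T\in\mathbb R^p$ with
\begin{equation}\label{eq:var}
X_{t+1}=\Theta_1X_t+Z_{t+1}\quad(0\le t<\tau),\qquad
X_{t+1}=\Theta_2X_t+Z_{t+1}\quad(\tau\le t<T).
\end{equation}
The $Z_t$ are i.i.d.\ $\cN(0,\Sigma_Z)$ and independent of $X_0\sim\cN(0,\Sigma_1)$,
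where $\Sigma_j$ solves the Lyapunov equation
$\Sigma_j=\Theta_j\Sigma_j\Theta_j^\top+\Sigma_Z$.

\begin{assumption}\label{ass}
$\Sigma_Z\succeq\id$, and $\|\Theta_j\|_\op\le\gamma$ and
$\|\Sigma_j\|_\op\le\sigma$ for $j=1,2$, where $0<\gamma<1$.
\end{assumption}
The first condition only fixes the units. We put $K=2\sigma/(1-\gamma)$,
$\Delta=\Theta_1-\Theta_2$ and $n_\tau=\tau\wedge(T-\tau)$. As in \citet{EKR}, the
\emph{energy} $\cE$ of the change is defined by
\[
T\cE^2=\frac{\tau(T-\tau)}{T}\,\|\Delta\|_2^2 .
\]

\subsection{Related work}
The closest work is \citet{EKR}. For $p\le T/2$ and $p$ larger than a logarithmic
term, their Theorem~1 gives a test that detects the change when
$T\cE^2\gtrsim Rp$. Its threshold depends on $R$. Their Theorem~2 rules out
detection when $T\cE^2=o(p\wedge\sqrt T)$ and $\tau/T$ stays away from $0$ and $1$.
We know of no sharper bounds for this problem. Localization of changes in sparse
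and in low-rank plus sparse VAR models is studied by \citet{WYRW} and \citet{BSM}.

More is known for independent data. \citet{LGS} found the exact rate for a change in
a mean vector, including its iterated logarithm. \citet{Moen} treats covariance
matrices and \citet{ChoLi} treat linear regression. We borrow from \citet{LGS} the
dyadic scan and the mixture over scales in the lower bound. In one-sample trace
regression, \citet{CN} showed that the detection rate does not depend on the rank.
Like \citet{ITV}, they found an elbow beyond which a residual sum of squares is the
best statistic. Those two problems have no nuisance parameter under the null.
Two-sample regression with a dense nuisance is considered by \citet{GW}.

Our statistic for long segments is a split-sample form of the covariance test of
\citet{LC}. The one for short segments follows the predictive test of \citet{Chow}.
It has to overcome the bias of least squares in autoregressions \citep{NP}; see
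\citet{DJM} for a different correction under sparsity. We analyze the bias by
Gaussian integration by parts and the Poincar\'e inequality, a standard method in
random matrix theory \citep{PS}.

\subsection{Our contributions}
Let $\rho^*$ be the smallest detectable value of $T\cE^2$. Theorems~\ref{th:upper}
and~\ref{th:lower} determine $\rho^*$ for every rank and every set of candidate
locations when $T\ge C_0K^2p$. Up to the value of $C_0$, this contains the whole
range in which the upper bound of \citet{EKR} is not vacuous
(Remark~\ref{rem:range}). In the two main cases,
\begin{align}
\rho^*&\asymp p\wedge\sqrt{pn_\tau}\wedge Rn_\tau
 &&\text{if $\tau$ is known},\label{eq:known}\\
\rho^*&\asymp p\Bigl(R\wedge\sqrt{\log\log(T/p)}\Bigr)+\log\log(T/p)
 &&\text{if $\tau$ is arbitrary}.\label{eq:unknown}
\end{align}
Thus the factor $R$ disappears at a known location, and at an unknown location it
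is needed only up to $\sqrt{\log\log(T/p)}$. Within distance $p$ of the boundary,
less energy suffices than in the middle. To prove this we construct a family of
generalized least-squares estimators, one of which has bias $O(1/T)$ in operator
norm even when $p$ is proportional to $T$ (Proposition~\ref{prop:bias}).

Theorem~\ref{th:large} covers $p\gg T$ for changes away from the boundary. It gives
$\rho^*\asymp p\wedge RT$ for $T\gtrsim\log p$, and shows that this formula is false
for shorter records.

\subsection{Notation}
We write $\langle A,B\rangle=\tr(A^\top B)$, $\|A\|_2$ for the Frobenius norm,
$\|A\|_\op$ for the operator norm, and $\|A\|_{(r)}$ for the Euclidean norm of the
$r$ largest singular values. For $1\le R\le p$, $\mathcal M_p(R,\gamma)$ is the set
of $p\times p$ matrices with rank at most $R$ and operator norm at most $\gamma$.
Total variation distance is abbreviated TV. The letters $C,c$ denote absolute
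positive constants that may vary, and $C_0,\dots,C_3$ are fixed, sufficiently large
absolute constants. The symbols $\lesssim,\gtrsim,\asymp$ hide constants that depend
only on $\gamma$, $\sigma$ and the error levels $\alpha,\beta$.

For a time block $I=[a,a+m]$ of length $m$, let
\[
\widehat\Gamma_I=\frac1m\sum_{t=a}^{a+m-1}Y_tY_t^\top,\qquad
Y_t=\begin{pmatrix}X_t\\X_{t+1}\end{pmatrix},\qquad
\xi_I=\widehat\Gamma_I-\E\widehat\Gamma_I .
\]

\section{Change-point detection problem}
Fix a nonempty set $\cD\subseteq\{1,\dots,T-1\}$ and levels $\alpha,\beta>0$ with
$\alpha+\beta<1$. For $\Theta_1,\Theta_2\in\mathcal M_p(R,\gamma)$ we test
\[
\mathrm H_0:\ \Theta_1=\Theta_2\qquad\text{against}\qquad
\mathrm H_1(\rho):\ \tau\in\cD\ \text{ and }\ T\cE^2\ge\rho .
\]
The detection boundary $\rho^*$ is defined in Appendix~\ref{app:def}. Note that
\begin{equation}\label{eq:trivial}
\tfrac12n_\tau\|\Delta\|_2^2\le T\cE^2\le n_\tau\|\Delta\|_2^2\le4Rn_\tau .
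\end{equation}
The \emph{scale} of $\tau$ is the power of two $n$ with $n\le n_\tau<2n$. Let $J$ be
the number of distinct scales of the points $\tau\in\cD$ with $n_\tau\ge p$. Put
$L=\log(e+J)$, $\bar n=\max_{\tau\in\cD}n_\tau$ and
\begin{equation}\label{eq:rate}
\varphi=\begin{cases}
R\bar n\wedge\sqrt{p\bar n},&\bar n<p,\\
p(R\wedge\sqrt L)+L,&\bar n\ge p.
\end{cases}
\end{equation}

\subsection{Transition matrix estimation}
An estimator is needed only for changes within distance $p$ of the boundary. Given a
stationary stretch $X_0,\dots,X_N$ with transition matrix $\Theta$, put
$\mX=(X_0,\dots,X_{N-1})$ and $\mY=(X_1,\dots,X_N)$. Let
\[
\mathcal W=\bigl\{(\omega_0,\dots,\omega_{N-1}):\
|\omega_k|\le(1-\gamma)\gamma^k/4\bigr\}.
\]
For $\omega\in\mathcal W$, the $N\times N$ Toeplitz matrix
$\Omega=\id-(\omega_{|s-t|})_{s,t}$ satisfies $\|\Omega-\id\|_\op\le1/2$. Define
\begin{equation}\label{eq:gls}
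\widehat\Theta_\omega=\mY\Omega^{-1}\mX^\top(\mX\Omega^{-1}\mX^\top)^{-1}.
\end{equation}

\begin{prop}\label{prop:bias}
Let Assumption~\ref{ass} hold, let $N\ge C_3K^2p$, and put
$\omega_k^*=\tr(\Theta^k)/N$. Then $\omega^*\in\mathcal W$ and, for every fixed
matrix $F$,
\[
\|\E\widehat\Theta_{\omega^*}-\Theta\|_\op\le\frac{CK}N,\qquad
\E\langle F,\widehat\Theta_{\omega^*}-\Theta\rangle^2\le\frac{CK^2}N\|F\|_2^2 .
\]
\end{prop}
The vector $\omega^*$ is unknown, but we need not estimate it. The set $\mathcal W$
is so small that maximizing the test statistic over it costs only a constant.

\subsection{Testing procedure}
For long segments, let $n=4m\le T/2$ and $x\ge1$ satisfy
\begin{equation}\label{eq:size1}
m\ge K\{x+\log(pK)\},
\end{equation}
and set $D=\widehat\Gamma_{[0,m]}-\widehat\Gamma_{[T-m,T]}$ and
$D'=\widehat\Gamma_{[2m,3m]}-\widehat\Gamma_{[T-3m,T-2m]}$. The test $\phi_{n,x}$
rejects if
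\begin{equation}\label{eq:long}
\frac{n\langle D,D'\rangle}{p\sqrt x+x}>C_1K^2,\qquad\text{or if $m\ge p$ and}\quad
\max_{1\le r\le p}\frac{n\|D\|_{(r)}^2}{rp+x}>C_1K^2 .
\end{equation}

For short segments, let $\eta\in(0,1/e]$ satisfy
\begin{equation}\label{eq:size2}
T\ge C_0K^2\{p\vee\log(1/\eta)\},
\end{equation}
and put $N=\lfloor T/10\rfloor$ and $n^\circ=\bar n\wedge p$. Compute
\eqref{eq:gls} on $[2N,3N]$ and on $[4N,5N]$, and call the results
$\widehat\Theta_\omega$ and $\widehat\Theta'_\omega$. Let
$M_\omega=(-\widehat\Theta_\omega,\id)^\top(-\widehat\Theta'_\omega,\id)$, so that
$\langle M_\omega,\widehat\Gamma_I\rangle$ is the average over $I$ of the inner
product of the two prediction residuals. With $n$ running over powers of two, define
\[
\mathcal G=\max_{1\le n\le n^\circ}\ \max_{I\in\{[0,n],[T-n,T]\}}\
\sup_{\omega\in\mathcal W}\
n\bigl|\langle M_\omega,\widehat\Gamma_I-\widehat\Gamma_{[6N,7N]}\rangle\bigr| .
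\]
The test $\phi'_\eta$ rejects if $\mathcal G>C_1K^3\sqrt{pn^\circ}/\eta$.

Finally, let $\nu_1<\dots<\nu_J$ be the scales counted by $J$. Take
$\eta=c(\alpha\wedge\beta)$ with $c$ small, $x_j=\log(j^2/\eta)$, and
\[
\psi=\max\{\phi'_\eta,\phi_{\nu_1,x_1},\dots,\phi_{\nu_J,x_J}\},
\]
where a test is replaced by $0$ if its condition \eqref{eq:size1} or
\eqref{eq:size2} fails. The test $\psi$ uses neither $R$ nor $\Sigma_Z$.

\begin{theorem}\label{th:upper}
Let Assumption~\ref{ass} hold and $T\ge C_0K^2p$. There is
$\Xi=\Xi(K,\alpha,\beta)$ such that, for every $R$, the test $\psi$ has level
$\alpha$ and type~II error at most $\beta$ on $\mathrm H_1(\Xi\varphi)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:long} and~\ref{lem:short}, the type~I error is at most
$C\eta(1+\sum_jj^{-2})\le\alpha$. Now let $T\cE^2\ge\Xi\varphi$ with $\Xi$ large.
As $\varphi\ge1$, \eqref{eq:trivial} gives $4pn_\tau\ge\Xi$.

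Suppose that $n_\tau\ge p$ and that $\tau$ has scale $\nu_j$. Then
$16\nu_j^2\ge\Xi$, $p<2\nu_j$ and $j\le1+\log_2\nu_j$, so \eqref{eq:size1} holds.
Moreover $x_j\lesssim L$, $\rank\Delta\le2R$ and
$\nu_j\|\Delta\|_2^2\ge\Xi\varphi/2$. Hence Lemma~\ref{lem:long} applies.

Suppose that $n_\tau<p$. Then $4T^2\ge\Xi$, so \eqref{eq:size2} holds. By
\eqref{eq:trivial} we cannot have $\varphi=R\bar n$. Therefore
$\varphi\ge\sqrt{pn^\circ}$ and Lemma~\ref{lem:short} applies. In both cases the
type~II error is at most $C\eta\le\beta$.
\end{proof}

\begin{remark}\label{rem:range}
Theorem~1 of \citet{EKR} is stated for $T\ge2p$. Its energy condition implies
$T\cE^2\ge cK^2Rp$ when $\Sigma_Z$ has smallest eigenvalue $1$ and
$\sigma=\max_j\|\Sigma_j\|_\op$. By \eqref{eq:trivial}, it can be met only if
$n_\tau\ge cK^2p/4$, and hence only if $T\ge cK^2p/2$.
\end{remark}

The matching lower bound needs no condition on the dimension or on the location.

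\begin{theorem}\label{th:lower}
For all $p$, $R$, $T$ and $\cD$ we have $\rho^*\gtrsim\varphi$, even if $R$ and
$\Sigma_Z$ are known.
\end{theorem}

Thus $\rho^*\asymp\varphi$ for $T\ge C_0K^2p$. Taking $\cD=\{\tau\}$ gives
\eqref{eq:known}. Taking $\cD=\{1,\dots,T-1\}$, for which $J=\log_2(T/p)+O(1)$, gives
\eqref{eq:unknown}. Away from the boundary the dimension may be far larger than $T$.

\begin{theorem}\label{th:large}
Let $\cD\subseteq[hT,(1-h)T]$ with $h>0$, and let implied constants depend also on
$h$. There are $A,a>0$, depending only on $\gamma,\sigma,\alpha,\beta,h$, such that:
\begin{enumerate}
\item[(a)] if $T\ge A\log(ep)$, then $\rho^*\asymp p\wedge RT$;
\item[(b)] if $T\le a\log p$, $R=p$ and $\Sigma_Z=\id$, then
$\rho^*\gtrsim p\sqrt T$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two cases, both with $T<C_0K^2p$, are not settled here. One is that of candidate
locations with $n_\tau=o(T)$. The other is $T\lesssim\log p$, where (b) refutes the
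formula in (a) but does not identify the rate. We have also not studied the
computation of the supremum in $\mathcal G$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem[Bai et~al.(2021)]{BSM} P.~Bai, A.~Safikhani and G.~Michailidis. Multiple
change point detection in reduced rank high dimensional vector autoregressive models.
arXiv:2109.14783.
\bibitem[Bubeck et~al.(2016)]{BDER} S.~Bubeck, J.~Ding, R.~Eldan and M.~R\'acz.
Testing for high-dimensional geometry in random graphs. \emph{Random Structures
Algorithms} 49.
\bibitem[Carpentier and Nickl(2015)]{CN} A.~Carpentier and R.~Nickl. On signal
detection and confidence sets for low rank inference problems. \emph{Electron. J.
Stat.} 9.
\bibitem[Cho and Li(2025)]{ChoLi} H.~Cho and H.~Li. Covariance scanning for
adaptively optimal change point detection in high-dimensional linear models.
arXiv:2507.02552.
\bibitem[Chow(1960)]{Chow} G.~Chow. Tests of equality between sets of coefficients
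in two linear regressions. \emph{Econometrica} 28.
\bibitem[Deshpande et~al.(2019)]{DJM} Y.~Deshpande, A.~Javanmard and M.~Mehrabi.
Online debiasing for adaptively collected high-dimensional data with applications to
time series analysis. arXiv:1911.01040.
\bibitem[Enikeeva et~al.(2023)]{EKR} F.~Enikeeva, O.~Klopp and M.~Rousselot. Change
point detection in low-rank VAR processes. arXiv:2305.00311 (the version quoted
here); published in \emph{Bernoulli}, 2025.
\bibitem[Gao and Wang(2020)]{GW} F.~Gao and T.~Wang. Two-sample testing of
high-dimensional linear regression coefficients via complementary sketching.
arXiv:2011.13624.
\bibitem[Ingster et~al.(2010)]{ITV} Yu.~Ingster, A.~Tsybakov and N.~Verzelen.
Detection boundary in sparse regression. \emph{Electron. J. Stat.} 4.
\bibitem[Jiang and Li(2015)]{JL} T.~Jiang and D.~Li. Approximation of rectangular
beta-Laguerre ensembles and large deviations. \emph{J. Theoret. Probab.} 28.
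\bibitem[Ledoux and Talagrand(1991)]{LT} M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}. Springer.
\bibitem[Li and Chen(2012)]{LC} J.~Li and S.~X. Chen. Two sample tests for
high-dimensional covariance matrices. \emph{Ann. Statist.} 40.
\bibitem[Liu et~al.(2021)]{LGS} H.~Liu, C.~Gao and R.~Samworth. Minimax rates in
sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49.
\bibitem[Moen(2024)]{Moen} P.~A.~J. Moen. Minimax rates in variance and covariance
changepoint testing. arXiv:2405.07757.
\bibitem[Nicholls and Pope(1988)]{NP} D.~Nicholls and A.~Pope. Bias in the
estimation of multivariate autoregressions. \emph{Austral. J. Statist.} 30A.
\bibitem[Pastur and Shcherbina(2011)]{PS} L.~Pastur and M.~Shcherbina.
\emph{Eigenvalue Distribution of Large Random Matrices}. AMS.
\bibitem[Pisier(1986)]{Pisier} G.~Pisier. Probabilistic methods in the geometry of
Banach spaces. \emph{Lecture Notes in Math.} 1206.
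\end{thebibliography}

\appendix
\section{Definitions from minimax testing theory}\label{app:def}
Fix $\Sigma_Z\succeq\id$ and take $\sigma=\|\Sigma_Z\|_\op/(1-\gamma^2)$, so that
Assumption~\ref{ass} holds on all of $\mathcal M_p(R,\gamma)$. The \emph{detection
boundary} $\rho^*$ is the infimum of those $\rho>0$ for which some test $\psi$
satisfies
\[
\sup_{\mathrm H_0}\P(\psi=1)\le\alpha,\qquad
\sup_{\mathrm H_1(\rho)}\P(\psi=0)\le\beta .
\]
A supremum over the empty set is zero, so $\rho^*\le4R\bar n$. The minimax radius of
\citet{EKR} equals $\sqrt{\rho^*/T}$. If a mixture of laws from $\mathrm H_0$ and a
mixture of laws from $\mathrm H_1(\rho)$ are at TV less than $1-\alpha-\beta$, then
$\rho^*\ge\rho$.

\section{Proof of the upper bound}
We use Lemmas~\ref{lem:conc} and~\ref{lem:dec} and the facts (F1)--(F4), all
collected in Appendix~\ref{app:aux}. The constant $C_2$ is chosen after $C_1$.

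\begin{lemma}[Long segments]\label{lem:long}
Assume \eqref{eq:size1}. Under $\mathrm H_0$, $\P(\phi_{n,x}=1)\le Ce^{-x}$. If
$n_\tau\ge n$, $r=\rank\Delta$ and
\[
n\|\Delta\|_2^2\ge C_2K^2\{p(r\wedge\sqrt x)+x\},
\]
then $\P(\phi_{n,x}=0)\le Ce^{-x}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dec} with $g=m$, at a cost $4e^{-x}$ we may treat the four blocks
as independent and stationary. Then $D=\delta+\xi$ and $D'=\delta+\xi'$ with
$\xi,\xi'$ independent and centered. Here $\delta=\Gamma_1-\Gamma_2$, and $\Gamma_j$
is the stationary covariance of $Y_t$ under $\Theta_j$. Write
\[
\langle D,D'\rangle-\|\delta\|_2^2=\langle\delta,\xi'\rangle+\langle D',\xi\rangle .
\]
Apply Lemma~\ref{lem:conc}(i) to both terms, conditionally on $D'$ for the second,
and Lemma~\ref{lem:conc}(ii) to $\xi'$. Since $x\le m$, with probability at least
$1-Ce^{-x}$,
\[
\bigl|\langle D,D'\rangle-\|\delta\|_2^2\bigr|
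\le CK\sqrt{\frac xm}\Bigl(\|\delta\|_2+K\frac{p+\sqrt x}{\sqrt m}\Bigr)
\le\frac{\|\delta\|_2^2}2+CK^2\frac{p\sqrt x+x}n .
\]
If $m\ge p$, Lemma~\ref{lem:conc}(iii) also gives
$n\|\xi\|_{(k)}^2\le CK^2(kp+x)$ for all $k\le p$, with the same probability. Under
$\mathrm H_0$ we have $\delta=0$, and the first claim follows.

Under the alternative, $(-\Theta_2,\id)\,\delta\,(\id,0)^\top=\Delta\Sigma_1$ and
$\Sigma_1\succeq\id$. Hence
$\|\delta\|_2\ge\|\delta\|_{(r)}\ge\|\Delta\|_2/\sqrt2$. If $r\ge\sqrt x$, the first
criterion in \eqref{eq:long} is met. If $r<\sqrt x$, then
$16mr\ge n\|\Delta\|_2^2\ge C_2rp$. So $m\ge p$ and the second criterion is met.
\end{proof}

\begin{lemma}[Short segments]\label{lem:short}
Assume \eqref{eq:size2}. Under $\mathrm H_0$, $\P(\phi'_\eta=1)\le C\eta$. If
$n_\tau\le n^\circ$ and $n_\tau\|\Delta\|_2^2\ge C_2K^3\sqrt{pn^\circ}/\eta$, then
$\P(\phi'_\eta=0)\le C\eta$.
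\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dec} with $g=N$ to $[0,N]$, $[2N,3N]$, $[4N,5N]$,
$I_0=[6N,7N]$ and $[T-N,T]$. At a cost $C\eta$, these blocks are independent and the
two outer ones keep their laws. The three middle ones are stationary, with the
transition matrix $\Theta$ and covariance $\Sigma$ of the longer segment.

\step{Step 1. Uniform control of the fluctuations.}
Let $\mathcal A$ be the event that $\|\xi_I\|_\op\le1/2$ on both estimation blocks.
Lemma~\ref{lem:conc}(iii) with $x=cN/K^2$ gives $\P(\mathcal A^c)\le C\eta$. On
$\mathcal A$, both blocks satisfy $\mX\mX^\top\succeq(N/2)\id$ and
$\|\mY\|_\op^2\le KN$. In the notation of Appendix~\ref{app:est},
$\widehat\Theta_\omega=\mY W^\top$, and the differential of $W$ in $\Omega$ is
$-W(d\Omega)\Pi$. Since $\|d\Omega\|_\op\le2\|d\omega\|_1$, the bounds
\eqref{eq:bounds} give on $\mathcal A$
\[
\|\widehat\Theta_\omega\|_\op\vee\|\widehat\Theta'_\omega\|_\op\le C\sqrt K,\qquad
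\|M_\omega\|_\op\le CK,\qquad
\|M_\omega-M_{\omega'}\|_\op\le CK\|\omega-\omega'\|_1 .
\]
Condition on the estimation blocks, and let $I$ be $I_0$ or an end block, of length
$m$. By Lemma~\ref{lem:conc}(i),
$\|\langle M,\xi_I\rangle\|_{\psi_1}\le CK\|M\|_\op\sqrt{p/m}$ for every fixed $M$.
For $\eps\le1$, the coordinates of $\omega\in\mathcal W$ with index above
$K\log(e/\eps)$ have $\ell_1$ norm at most $\eps/4$. So $\mathcal W$ is covered by
$\exp\{CK\log^2(e/\eps)\}$ balls of $\ell_1$ radius $\eps$. By (F2), the conditional
mean of $\sup_\omega|\langle M_\omega,\xi_I\rangle|$ is at most $CK^3\sqrt{p/m}$ on
$\mathcal A$.

Let $\mathcal G_0$ be defined as $\mathcal G$ with every $\widehat\Gamma$ replaced by
$\xi$. Summing over the powers of two $n\le n^\circ\le N$ gives
$\E[\mathcal G_0\mathbf 1_{\mathcal A}]\le CK^3\sqrt{pn^\circ}$. By Markov's
inequality,
\begin{equation}\label{eq:G0}
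\P\bigl(\mathcal G_0>C_1K^3\sqrt{pn^\circ}/\eta\bigr)\le C\eta .
\end{equation}
Under $\mathrm H_0$ we have $\mathcal G=\mathcal G_0$, which proves the first claim.

\step{Step 2. The signal at $\omega^*$.}
Changing the sign of $\Delta$ if necessary, let $\Theta+\Delta$ be the matrix of the
shorter segment. Let $n$ be the scale of $\tau$, and let $I=[a,a+n]$ be the end block
inside that segment. Put $\bar\Sigma=n^{-1}\sum_{t=a}^{a+n-1}\Cov(X_t)$. Subtracting
the two Lyapunov equations gives
$\|\Sigma_1-\Sigma_2\|_2\le2\gamma\sigma\|\Delta\|_2/(1-\gamma^2)$. Together with
\eqref{eq:transient}, this yields
\[
\id\preceq\bar\Sigma\preceq K\id,\qquad\|\bar\Sigma-\Sigma\|_2\le K\|\Delta\|_2 .
\]
With $E=\widehat\Theta_{\omega^*}-\Theta$ and
$E'=\widehat\Theta'_{\omega^*}-\Theta$, the terms $\tr\Sigma_Z$ cancel and
\[
\langle M_{\omega^*},\E\widehat\Gamma_I-\E\widehat\Gamma_{I_0}\rangle
=\tr(\Delta\bar\Sigma\Delta^\top)-\langle\Delta\bar\Sigma,E+E'\rangle
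+\langle E(\bar\Sigma-\Sigma),E'\rangle .
\]
The first term is at least $\|\Delta\|_2^2$. Apply Proposition~\ref{prop:bias} to the
other two. For the last one, condition on $E$ and use that $\|E\|_\op\le C\sqrt K$ on
$\mathcal A$. Their second moments on $\mathcal A$ are at most
$CK^5\|\Delta\|_2^2/N\le CK^3\|\Delta\|_2^2$. The hypothesis implies
$\|\Delta\|_2^2\ge K^3/\eta$. By Chebyshev's inequality, the last display is at least
$\|\Delta\|_2^2/2$ with probability at least $1-C\eta$. In that case
$\mathcal G\ge n_\tau\|\Delta\|_2^2/4-\mathcal G_0$, and \eqref{eq:G0} completes the
proof.
\end{proof}

\section{Proof of the lower bounds}
Multiplying the data by $\Sigma_Z^{-1/2}$ conjugates the transition matrices. This
preserves ranks and changes norms by a factor at most $\sqrt\sigma$. After replacing
$\gamma$ by $\gamma/\sqrt\sigma$, we may therefore assume $\Sigma_Z=\id$. Below,
$\eps>0$ is a small constant depending on $\gamma,\alpha,\beta$.

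For $p\ge2$ put $d=\lfloor p/2\rfloor$ and $r=R\wedge d\ge R/3$. Let $u_t$ and $v_t$
be the first and second groups of $d$ coordinates of $X_t$. A matrix
$B\in\mathbb R^{d\times d}$ defines a transition matrix whose only nonzero block maps
$u$ to $v$. Under it,
\begin{equation}\label{eq:reg}
v_t=Bu_{t-1}+z_t,
\end{equation}
where all $u_t$ and $z_t$ are independent standard Gaussian vectors. The stationary
initial law is obtained by using \eqref{eq:reg} at $t=0$. We reveal $u_{-1}$, which
can only increase TV.

\begin{proof}[Proof of Theorem~\ref{th:lower}]\
\step{Step 1. Mixture over scales.}
If $\bar n<p$, let $J'=1$ and choose $\tau_1\in\cD$ with $n_{\tau_1}=\bar n$.
Otherwise choose one point $\tau_i\in\cD$ with $n_{\tau_i}\ge p$ at each of the
$J'=\lceil J/2\rceil$ largest scales. Order the points so that $m_i=n_{\tau_i}$
increases. Then $m_i/m_j\le2^{1+i-j}$ for $i\le j$, and $m_i\ge cL$.

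The null is $\Theta_1=\Theta_2=0$. The $i$th alternative has a change at $\tau_i$,
the zero matrix on the longer segment, and a possibly random matrix on the shorter
one. Let $\Lambda_i$ be its likelihood ratio. It suffices to prove
\begin{equation}\label{eq:second}
\E_0\Lambda_i\Lambda_j\le\exp\bigl(C\eps L\sqrt{m_i/m_j}\bigr),\qquad i\le j .
\end{equation}
Indeed, $e^{by}-1\le y(e^b-1)$ for $y\in[0,1]$, $\sum_j2^{-|i-j|/2}\le6$ and
$L\le2\log(e+J')$. So the $\chi^2$ divergence of the uniform mixture from the null is
at most $6\{(e+J')^{C\eps}-1\}/J'\le C\eps$.

\step{Step 2. The term $L$.}
Take $\theta_ie_1e_1^\top$ on the shorter segment, with
$\theta_i^2=\eps L/m_i\le C\eps$. Only the first coordinate is affected. Its
trajectory has covariance $\id+H_i$, where $\|H_i\|_\op\le C\theta_i$ and
$\rank H_i\le m_i+1$. A Gaussian integral gives
\[
\E_0\Lambda_i\Lambda_j=\det(\id-H_iH_j)^{-1/2}\le\exp(Cm_i\theta_i\theta_j),
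\]
which is \eqref{eq:second}. Hence $\rho^*\gtrsim L$. This settles $p=1$, so assume
$p\ge2$.

\step{Step 3. Prior on the jump matrix.}
Let $\rho=r\bar n\wedge\sqrt{p\bar n}$ if $\bar n<p$, and $\rho=p(r\wedge\sqrt L)$
otherwise. In both cases
\begin{equation}\label{eq:rho}
\rho\le rm_i,\qquad\rho^2\le p(p\wedge m_i)(r^2\wedge L).
\end{equation}
On the shorter segment use \eqref{eq:reg} with $B=s_iGH^\top$, where
$s_i^2=\eps\rho/(rm_i)\le\eps$ and $G,H$ are independent uniform $d\times r$ matrices
with orthonormal columns. These alternatives lie in $\mathrm H_1(\eps\rho/2)$. We will
use that, for every fixed $A$,
\begin{equation}\label{eq:haar}
\E e^{\langle A,G\rangle}\le\exp\{3\|A\|_2^2/(2d)\}.
\end{equation}
To see this, write a standard Gaussian $d\times r$ matrix as $GS^{1/2}$, with $S$
Wishart and independent of $G$. By invariance, $\E S^{1/2}=\mu\,\id$. Since
$\E\tr S=dr$ and $\E\tr S^2\le3d^2r$, H\"older's inequality gives $\mu^2\ge d/3$.
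Jensen's inequality, conditionally on $G$, now gives \eqref{eq:haar}.

\step{Step 4. Second moment of the likelihood ratio.}
Let $B=s_iGH^\top$ and $\tilde B=s_j\tilde G\tilde H^\top$ be independent, with
$i\le j$, and put $F=B^\top\tilde B$. Let $k\le2m_i$ be the number of times at which
both alternatives use a nonzero matrix in \eqref{eq:reg}. Integrating over the $v_t$
and then over the $u_t$ gives
\[
\E_0\Lambda_i\Lambda_j=\E\det(\id-F-F^\top)^{-k/2}
\le\E\exp\bigl(k\tr F+2k\|F\|_2^2\bigr).
\]
With $M=G^\top\tilde G$, we have $\tr F=s_is_j\langle HM,\tilde H\rangle$ and
$\|F\|_2=s_is_j\|M\|_2$. By \eqref{eq:haar} for $\tilde H$, the right side is at most
$\E\exp(a\|M\|_2^2)$, where by \eqref{eq:rho}
\[
a=s_i^2s_j^2\Bigl(\frac{6m_i^2}d+4m_i\Bigr)
\le C\eps^2d\,\frac{r^2\wedge L}{r^2}\,\frac{m_i}{m_j}.
\]
Let $V$ be an independent standard Gaussian $r\times r$ matrix. By \eqref{eq:haar}
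for $\tilde G$,
\[
\E e^{a\|M\|_2^2}=\E e^{\sqrt{2a}\langle GV,\tilde G\rangle}
\le\E e^{3a\|V\|_2^2/d}=(1-6a/d)^{-r^2/2}\le\exp(C\eps^2Lm_i/m_j).
\]
So \eqref{eq:second} holds and $\rho^*\gtrsim\rho$. Since $\rho+L\ge\varphi/3$, the
theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}(a)]
For the upper bound, use \eqref{eq:trivial} and Lemma~\ref{lem:long}, with
$x=\log\{C/(\alpha\wedge\beta)\}$ and $n$ the largest power of two not exceeding
$hT$. For $T\ge p$ the lower bound follows from Theorem~\ref{th:lower}, because
$\varphi\ge hp$. So let $T'=T+1\le p$. Here the null must also be a mixture.

\step{Step 1. Priors.}
Let $B=(s/p)GH^\top$, where $G,H$ are now independent standard Gaussian $d\times r$
matrices and $s^2=\eps\{1\wedge p/(rT)\}$. The null uses $B$ throughout. The
alternative changes from $B$ to $-B$ at a fixed $\tau\in\cD$. We have
$\E\|B\|_\op\le Cs$. By the Chernoff bound, a nonnegative quadratic form in a centered
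Gaussian vector falls below $y$ times its mean with probability at most $\sqrt{ey}$.
Apply this to $G$ given $H$, and then to $H$. For small $\eps$, outside an event of
probability $(1-\alpha-\beta)/4$, we obtain $\|B\|_\op\le\gamma$ and
$\|B\|_2^2\gtrsim rs^2$, and hence $T\cE^2\gtrsim p\wedge RT$. It remains to bound
the TV between the unconditioned mixtures by $C\eps$.

\step{Step 2. Gaussian replacement.}
Let $U=(u_{-1},\dots,u_{T-1})$ and $S=U^\top U$. Then $(v_0,\dots,v_T)=BUP+\mZ$, where
$\mZ$ is standard Gaussian, $P=\id$ under the null, and $P$ is a diagonal sign matrix
under the alternative. Given $U$, the matrix $BUP$ has the law of $\sum_{j\le r}M_j$,
where $M_j=(s/p)g_jh_j^\top S^{1/2}P$ and $g_j\in\mathbb R^d$,
$h_j\in\mathbb R^{T'}$ are independent standard Gaussian vectors. Condition also on
\[
w_j=(s/p)^2\|g_j\|_2^2\|h_j\|_2^2/(dT'),\qquad j\le r .
\]
Let $M_j^\circ$ have i.i.d.\ $\cN(0,w_jPSP)$ rows, and put
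$b_j=w_j\sqrt{dT'}\|S\|_\op$. The matrices $M_j$ and $M_j^\circ$ have symmetric laws
and the same covariance. For independent copies $M,M'$ of either one,
\[
\|\E M^{\otimes2k}\|_2^2=\E\langle M,M'\rangle^{2k}\le(2k)!\,b_j^{2k}.
\]
For $M_j$, use twice that a coordinate of a uniform vector on the sphere of radius
$\sqrt l$ in $\mathbb R^l$ has $2k$th moment at most $(2k-1)!!$. For $M_j^\circ$, the
moment generating function of $\langle M,M'\rangle$ is
$\prod_i(1-\lambda^2\mu_i^2)^{-1/2}$ with $\sum_i\mu_i^2\le b_j^2$. Its coefficients
are at most those of $(1-\lambda^2b_j^2)^{-1}$.

If $b_j^2\le1/2$, the likelihood ratios $\Lambda,\Lambda^\circ$ of $M_j+\mZ$ and
$M_j^\circ+\mZ$ with respect to $\mZ$ therefore satisfy
\[
\E(\Lambda-\Lambda^\circ)^2
=\sum_{k\ge0}\frac{\|\E M_j^{\otimes k}-\E(M_j^\circ)^{\otimes k}\|_2^2}{k!}
\le4\sum_{k\ge2}b_j^{2k}.
\]
So their TV is at most $2b_j^2$, a bound that is trivial if $b_j^2>1/2$. Since
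$\E\|S\|_\op^2\le Cp^2$, replacing the $M_j$ one at a time costs at most
$2\sum_j\E b_j^2\le Crs^4T/p\le C\eps$ under each hypothesis.

\step{Step 3. Comparison of the Gaussian laws.}
After the replacement, the $d$ rows are conditionally i.i.d.\ $\cN(0,\id+wPSP)$ with
$w=\sum_jw_j$. The matrix $S-PSP$ has zero diagonal, so
$\E\|S-PSP\|_2^2\le4T'^2d$. By (F3), the remaining TV is at most
$\sqrt d\,\E w\,\E\|S-PSP\|_2\le Crs^2T/p\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}(b)]
Fix $\tau\in\cD$. As $T\ge2$, taking $a$ small makes $p$ as large as needed. We take
$\Theta_j=OA_jO^\top$, where $A_1,A_2$ are block diagonal and $O$ is an independent
uniform orthogonal matrix. Given the Gram matrix $G=(X_s^\top X_t)_{s,t}$, the data
have the same law under all such priors. So it suffices to compare the laws of $G$.
We view $G$ as a vector with coordinates $G_{st}$, $s<t$, and $G_{tt}/\sqrt2$. Given
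$A_1,A_2$, it is a sum of independent contributions, one from each block. Put
$\mathcal I=\{(s,t):0\le s<t\le T,\ t>\tau\}$.

\step{Step 1. Blocks that carry the change.}
Take $m=\lfloor\eps p/\sqrt T\rfloor$ copies of the four-dimensional system
$v_t=\mathrm{diag}(b_t)u_{t-1}+z_t$. Under the null,
$b_t=b=\gamma(\cos\frac\pi8,\sin\frac\pi8)$ for all $t$. Under the alternative, $b_t$
changes for $t>\tau$ to the vector $b'$ with angle $\frac\pi8+\vartheta$ and the same
length. Under both hypotheses, one copy contributes a matrix with mean
$(4+\gamma^2)\id$. By Wick's formula, its coordinate $(s,t)$ has variance
$4+2\gamma^2+\sum_ib_{s,i}^2b_{t,i}^2$, and has covariance $b_s^\top b_t$ with the
coordinate $(s-1,t-1)$. All other covariances vanish.

Let $V_0$ and $V_1$ be these covariance matrices under the null and the alternative.
Let $V$ equal $V_0-V_1$ on $\mathcal I\times\mathcal I$ and zero elsewhere. Each
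diagonal entry of $V$ on $\mathcal I$ equals $\sum_ib_i^2(b_i^2-b_i'^2)$ or
$\sum_i(b_i^4-b_i'^4)$, where $b_i,b_i'$ are the coordinates of $b,b'$. Both sums are
at least $c\gamma^4\vartheta$ for small $\vartheta>0$. Each row has at most two other
nonzero entries, equal to $\|b-b'\|_2^2/2\le\vartheta^2/2$. Fix
$\vartheta=\vartheta(\gamma)$ so small that $V\succeq0$ by diagonal dominance. The
entries of $V_0-V_1-V$ are bounded. They vanish except between coordinates of the form
$(t,t)$, and between $(s,\tau+1)$ and $(s-1,\tau)$. Hence
\begin{equation}\label{eq:V}
\|V_0-V_1-V\|_2\le C\sqrt T .
\end{equation}

\step{Step 2. Blocks that restore the missing variance.}
Fix $(s,t)\in\mathcal I$ and put $k=t-s$. Consider two directed paths of lengths $T$
and $T+k$ that share only their first and last vertices. Give each edge a weight
$\pm\gamma/2$. This defines a transition matrix of norm at most $\gamma$. A mean Gram
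entry is a sum over pairs of paths with the same starting vertex, starting time and
final vertex. So the mean diagonal entries do not depend on the signs. Above the
diagonal, only the entries $(s',s'+k)$ have nonzero mean. This mean is
$w=(\gamma/2)^{2T+k}$ times the product of the signs met along the two paths when they
start at time $s'-T$.

Number the edges of the longer path from $0$. Reversing the sign of edge $i$ in $A_2$
reverses this mean exactly when $s'-T+i\ge\tau$. Let $i=\tau+T-s$; since $t>\tau$, we
have $1\le i\le T+k-1$. Take two such blocks with opposite sign products, so that
their off-diagonal means cancel. Reverse edge $i$ in one of them and edge $i-1$ in the
other. This shifts $\E G_{st}$ by $\pm2w$, with a sign of our choice, and leaves all
other coordinates of the mean unchanged.

Include $\lceil p^{2/3}\rceil$ such pairs for each $(s,t)\in\mathcal I$. For small $a$
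we have $w\ge p^{-1/12}$. So we can realize any shift supported on $\mathcal I$ with
entries at most $p^{7/12}$ in absolute value, up to an error $1$ in each entry. Under
the null, no edge is reversed. Under the alternative, draw $y\sim\cN(0,mV)$ and
realize the shift $y$. This is possible with probability $1-o(1)$ as $p\to\infty$;
otherwise reverse no edge.

\step{Step 3. Comparison of the Gram matrices.}
The remaining $p_0\ge p/2$ coordinates are white noise. By (F4), at a cost $o(1)$
their contribution may be replaced by a Gaussian vector $g$ with covariance
$p_0\,\id$. For any Borel set $\mathcal B$, the derivatives of
$z\mapsto\P(z+g\in\mathcal B)$ of order $j\le3$ along unit vectors are at most
$Cp^{-j/2}$.

The centered contribution of the blocks of Step~2 has $L^2$ norm
$\lesssim T^3p^{1/3}$. Using $j=1$, we discard it and the rounding errors at a cost
$o(1)$. Using $j=3$ and Taylor's formula, we replace the contributions of the blocks
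of Step~1, one at a time, by Gaussian vectors with the same mean and covariance. This
costs $CmT^3p^{-3/2}=o(1)$.

We are left with two Gaussian laws with equal means and covariances $p_0\id+mV_0$ and
$p_0\id+m(V_1+V)$. By (F3) and \eqref{eq:V}, their TV is at most
$Cm\sqrt T/p\le C\eps$. Every alternative used has
$T\cE^2\ge hTm\|b-b'\|_2^2/2\gtrsim p\sqrt T$.
\end{proof}

\section{Results on the estimation of the transition matrix}\label{app:est}
Let $\mZ=(Z_1,\dots,Z_N)$, $\zeta=N\|(\mX\mX^\top)^{-1}\|_\op$ and
\[
Q=(\mX\Omega^{-1}\mX^\top)^{-1},\qquad W=Q\mX\Omega^{-1},\qquad
\Pi=\Omega^{-1}(\id-\mX^\top W).
\]
Then $\mX W^\top=\id$ and $\widehat\Theta_\omega-\Theta=\mZ W^\top$. From
$\frac23\id\preceq\Omega^{-1}\preceq2\id$ we get, for every $\omega\in\mathcal W$,
\begin{equation}\label{eq:bounds}
0\preceq\Pi\preceq2\id,\qquad\|Q\|_\op\le2\zeta/N,\qquad\|W\|_\op^2\le4\zeta/N .
\end{equation}
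The differentials with respect to $\mX$ are
\begin{equation}\label{eq:diff}
dW=Q(d\mX)\Pi-W(d\mX)^\top W,\qquad d\Pi=-\Pi(d\mX)^\top W-W^\top(d\mX)\Pi .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Since $|\omega_k^*|\le p\gamma^k/N$, we have $\omega^*\in\mathcal W$. Take
$\omega=\omega^*$. Let $\Sigma=\Cov(X_t)$ and $\Phi_k=\E X_{t+k}X_t^\top$, so that
$\Phi_k=\Theta^k\Sigma=\Phi_{-k}^\top$ for $k\ge0$ and $\sum_k\|\Phi_k\|_\op\le K$.
For $|k|<N$, let $S_k$ be the $N\times N$ matrix with entries
$(S_k)_{ts}=\mathbf 1\{t-s=k\}$. The choice of $\omega^*$ means that
\begin{equation}\label{eq:Omega}
\Omega=\id-\frac1N\sum_k\tr(\Phi_k\Sigma^{-1})S_k .
\end{equation}

\step{Step 1. Moments.}
The covariance of $\mX$, viewed as a vector, lies between $\id/4$ and $K\id$. The
lower bound holds because
$(\id-z\Theta)^{-1}\Sigma_Z(\id-\bar z\Theta^\top)^{-1}\succeq\id/4$ for $|z|=1$.
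Hence, given the other rows, each row of $\mX$ is Gaussian with covariance at least
$\id/4$. By Anderson's inequality, its squared distance to the span of the other rows
is stochastically at least $\chi^2_{N-p+1}/4$. These squared distances are the
reciprocals of the diagonal entries of $(\mX\mX^\top)^{-1}$, so $\E\zeta^8\le Cp^8$.
Lemma~\ref{lem:conc}(iii) gives $\P(\zeta>2)\le2e^{-cN/K^2}\le2e^{-p}$. By the
Cauchy--Schwarz inequality, $\E\zeta^4\le C$.

The functions used below are smooth outside an algebraic set of codimension at least
two. By this moment bound, they and their gradients are square integrable. So Gaussian
integration by parts and (F1) apply to them. In particular, \eqref{eq:diff} gives
\begin{equation}\label{eq:poincare}
\Var\tr(B\Pi)\le CK\,\E\|W\|_2^2\le CKp/N\le C\qquad\text{if }\|B\|_\op\le1 .
\end{equation}

\step{Step 2. Integration by parts.}
Let $U$ be $\mX$ or $\mZ$, with columns $U_0,\dots,U_{N-1}$, and put
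$c_k=\E U_{t+k}X_t^\top$. In both cases $\sum_k\|c_k\|_\op\le K$. By \eqref{eq:diff},
\[
\E[U_{iu}W_{jt}]=\sum_{l,s}(c_{u-s})_{il}\,\E[Q_{jl}\Pi_{st}-W_{js}W_{lt}].
\]
Summing over $u=t$, and for $U=\mX$ also over $i=j$, we obtain
\begin{align}
\E UW^\top&=\sum_kc_k\,\E\bigl[\tr(S_k\Pi)Q-WS_kW^\top\bigr],\label{eq:stein1}\\
\E\mX^\top W&=\sum_kS_k\,\E\bigl[\tr(\Phi_kQ)\Pi-W^\top\Phi_kW\bigr].\label{eq:stein2}
\end{align}

\step{Step 3. The bias.}
Put $\kappa=\max_k|\E\tr\{S_k(\Pi-\id)\}|$ and $H=\E Q-\Sigma^{-1}/N$. By
\eqref{eq:stein1}, \eqref{eq:bounds} and \eqref{eq:poincare},
\begin{equation}\label{eq:approx}
\|\E UW^\top-Nc_0\E Q\|_\op\le CK(\kappa+1)/N .
\end{equation}
For $U=\mX$ we have $UW^\top=\id$ and $c_0=\Sigma\succeq\id$. Therefore
$\|H\|_\op\le CK(\kappa+1)/N^2$. Next, insert \eqref{eq:Omega} and \eqref{eq:stein2}
into the identity $\id=\Omega\,\E\Pi+\E\mX^\top W$:
\[
\id-\E\Pi=\sum_kS_k\,\E\bigl[\tr\{\Phi_k(Q-\Sigma^{-1}/N)\}\Pi-W^\top\Phi_kW\bigr].
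\]
Multiply by $S_j$ and take the trace. Split $\tr(S_jS_k\Pi)$ into its mean, which is
at most $2N$ in absolute value, and a fluctuation controlled by \eqref{eq:poincare}.
This gives
\[
\kappa\le2KpN\|H\|_\op+\frac{CKp}N\le\frac{CK^2p}N(\kappa+1).
\]
Hence $\kappa\le1$ if $C_3$ is large. For $U=\mZ$ we have $c_0=0$, so
\eqref{eq:approx} is the first claim.

\step{Step 4. The variance.}
The Gaussian vector $(\mX,\mZ)$ has covariance at most $2K\id$. By \eqref{eq:diff},
the gradient of $\langle F,\mZ W^\top\rangle$ has norm at most
\[
\|F\|_2\bigl\{\|W\|_\op+\|\mZ\|_\op(2\|Q\|_\op+\|W\|_\op^2)\bigr\}.
\]
Since $\E\|\mZ\|_\op^4\le CK^2N^2$, (F1) bounds the variance by $CK^2\|F\|_2^2/N$. By
the first claim, the squared mean is at most $CK^2p\|F\|_2^2/N^2$. The second claim
follows.
\end{proof}

\section{Auxiliary results}\label{app:aux}
We use four known facts. Here $\|\cdot\|_{\psi_1}$ is the sub-exponential norm.
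\begin{enumerate}
\item[(F1)] If $f$ is a Sobolev function of a Gaussian vector with covariance at most
$v\,\id$, then $\|f-\E f\|_{L^q}\le C\sqrt{qv}\,\bigl\|\|\nabla f\|_2\bigr\|_{L^q}$
for $q\ge2$ \citep{Pisier}.
\item[(F2)] Let $(V_\omega)$ be a separable process on a metric space with distance
$d$, diameter at most $1$ and covering numbers $\mathsf N(\eps)$. If
$\|V_\omega-V_{\omega'}\|_{\psi_1}\le v\,d(\omega,\omega')$, then
$\E\sup|V_\omega-V_{\omega'}|\le Cv\int_0^1\log\{1+\mathsf N(\eps)\}\,d\eps$
\citep[Theorem~11.1]{LT}.
\item[(F3)] If $V,V'\succeq\id$, the TV between $\cN(\mu,V)$ and $\cN(\mu',V')$ is at
most $(\|\mu-\mu'\|_2+\|V-V'\|_2)/2$. This follows from Pinsker's inequality.
\item[(F4)] Let $G$ be the Gram matrix of $k$ independent standard Gaussian vectors in
$\mathbb R^l$. If $k^3/l\to0$, the TV between $G$ and the symmetric Gaussian matrix
with the same mean and covariance tends to zero \citep{JL,BDER}.
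\end{enumerate}

In model \eqref{eq:var}, $\Cov(X_t)=\Sigma_1$ for $t\le\tau$, and
\begin{equation}\label{eq:transient}
\Cov(X_{\tau+k})=\Sigma_2+\Theta_2^k(\Sigma_1-\Sigma_2)(\Theta_2^k)^\top
\preceq2\sigma\,\id .
\end{equation}
Thus $\|\E X_tX_s^\top\|_\op\le2\sigma\gamma^{|t-s|}$, and the stacked vector $(Y_t)_t$
has covariance at most $4K\id$.

\begin{lemma}\label{lem:conc}
Let $I$ be a block of length $m$, $M$ a fixed matrix and $x\ge1$. Each of the
following holds with probability at least $1-2e^{-x}$:
\begin{enumerate}
\item[(i)] $|\langle M,\xi_I\rangle|\le CK\bigl(\|M\|_2\sqrt{x/m}+\|M\|_\op\,x/m\bigr)$;
\item[(ii)] $\|\xi_I\|_2\le CK(p+\sqrt x)/\sqrt m$, provided that $x\le m$;
\item[(iii)] $\|\xi_I\|_{(r)}\le CK\sqrt{(rp+x)/m}$ for all $r\le p$, provided that
$x\vee p\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $\langle M,\widehat\Gamma_I\rangle$ is a quadratic form in a standard
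Gaussian vector. Its matrix has Frobenius norm at most $4K\|M\|_2/\sqrt m$ and operator
norm at most $4K\|M\|_\op/m$. So (i) is the Hanson--Wright inequality. Applied to each
entry, (i) gives $\E\|\xi_I\|_2\le CKp/\sqrt m$. Applied on a net of the sphere, it
gives $\E\|\xi_I\|_{(r)}\le\sqrt r\,\E\|\xi_I\|_\op\le CK\sqrt{rp/m}$ when $p\le m$.

Let $f$ be any of these norms of $\xi_I$, viewed as a function of the $2p\times m$
matrix $\mathbf Y$ with columns $Y_t$. Then $\|\nabla f\|_2\le2\|\mathbf Y\|_\op/m$.
For unit vectors $u,v$, the variable $u^\top\mathbf Yv$ is Gaussian with variance at
most $4K$. A net argument thus bounds the $L^q$ norm of $\|\mathbf Y\|_\op$ by
$C\sqrt{K(p+m+q)}$. By (F1) and Markov's inequality,
\[
\P\bigl(f>\E f+CK\sqrt{q(p+m+q)}/m\bigr)\le e^{-q}.
\]
Take $q=x+1$ for (ii). For (iii), take $q=x+r$ and sum over $r$.
\end{proof}

\begin{lemma}\label{lem:dec}
Consider $k$ time blocks, the first starting at $0$ and each of the others at least
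$g\ge1$ steps after the end of the previous one. Their joint law is within TV
$k\sqrt{pK}e^{-g/K}$ of a law under which they are independent. Under this law, the
blocks starting at or after $\tau+g$ are stationary with matrix $\Theta_2$, and the
other blocks keep their marginal laws.
\end{lemma}

\begin{proof}
Let a block other than the first start at $a$. Given the process up to time $a-g$, we
have $X_a\sim\cN(\Psi X_{a-g},V)$ with $\|\Psi\|_\op\le\gamma^g$ and $V\succeq\id$.
Replace $X_{a-g}$ by an independent vector $X'$, with law $\cN(0,\Sigma_2)$ if
$a-g\ge\tau$ and with the law of $X_{a-g}$ otherwise. By (F3) and
\eqref{eq:transient}, the conditional law of the block moves in TV by at most
$\gamma^g\,\E\|X_{a-g}-X'\|_2/2\le\sqrt{pK}e^{-g/K}$ on average. Summing over the
blocks proves the lemma.
\end{proof}

\end{document}
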